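\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[algo2e,boxruled,linesnumbered]{algorithm2e}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rmin}{r_{\mathrm{min}}}

\title{Limits of Restricted Oracles beyond Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid intersection stays tractable under several oracles that do not tell the two matroids apart. Its generalization, matroid matching, is intractable in general but tractable for explicitly represented linear matroids. We ask how far one can move from matroid intersection toward matroid matching before an oracle becomes too weak.

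For the matching oracle, which extends the common independence oracle, one element is already too far. Exponentially many queries are needed for graphic matroid matching, even if deleting a single element leaves the intersection of a partition matroid and a graphic matroid. For the rank oracle we determine the exact threshold. With one extra element, a maximum matching can be found in polynomial time in every matroid, whereas two extra elements, or one extra element and weights, require $\Omega(2^n/\sqrt n)$ queries. We also show that matroid intersection itself needs $\Omega(n/\log n)$ adaptive rounds under the common independence oracle, and that the tractability of linear optimization under the minimum rank oracle does not extend from two matroid polytopes to four.

\bigskip
\noindent\textbf{Keywords:} Matroid intersection, Matroid matching, Common independence oracle, Minimum rank oracle, Query complexity
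\end{abstract}

\section{Introduction}\label{sec:intro}

Matroid intersection~\cite{edmonds} and non-bipartite matching are both contained in the matroid matching problem, also known as matroid parity~\cite{lawler}. An instance is a matroid whose elements come in pairs, and a set of pairs is a matching if its union is independent. Lov\'asz~\cite{lovasz} and Jensen and Korte~\cite{jensenkorte} showed that finding a maximum matching takes exponentially many oracle calls in general. For a linear matroid given by a matrix, Lov\'asz~\cite{lovasz} found a polynomial-time algorithm, and Iwata and Kobayashi~\cite{iwatakobayashi} solved the weighted problem.

When two matroids are regarded as one matching instance, the rank of a set of pairs reveals only the sum of the two ranks. This led B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{bkyy} to study matroid intersection under restricted oracles. They observed that the known hard instances of matroid matching look quite different from matroid intersection, and they proved that the rank sum oracle suffices even for the weighted problem. For the weaker common independence oracle, they solved the unweighted problem when one matroid is a partition matroid with all-one upper bounds, and the weighted problem when one matroid is an elementary split matroid.

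A second line of work concerns the minimum rank oracle, which determines the intersection of the matroid polytopes. The unweighted problem is tractable in this model~\cite{barasz}, and Oki~\cite{oki} recently gave a strongly polynomial algorithm for the weighted one.

These results suggest two general principles. The first is that a matching problem is tractable, perhaps even under a restricted oracle, if it is linear or close to matroid intersection. The second is that an oracle which determines a tractable intersection of matroid polytopes allows us to optimize over it. We show that both principles fail, and we locate where the first one breaks down.

\paragraph{Our results}
We index the pairs by a set $E$ of $n$ elements. An instance has \emph{$c$ extra elements} if deleting $c$ specified members of $E$ leaves a matroid intersection instance. The \emph{matching oracle} tells whether a subset of $E$ is a matching, so without extra elements it is exactly the common independence oracle. All our lower bounds hold for randomized algorithms that succeed with probability at least $2/3$ and have unlimited computing power.

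Our main theorem says that one extra element makes the matching oracle essentially useless, even in a graphic matroid.

\begin{theorem}\label{thm:main}
Let $m\ge1$, $q\ge2$, and $n=mq+1$. Deciding whether a maximum matching has size $m$ or $m+1$ requires at least $q^m/3$ calls to the matching oracle. This holds even for graphic matroids with one extra element whose deletion leaves the intersection of a graphic matroid and a known partition matroid with all-one upper bounds.
\end{theorem}

With $q=3$ the bound is $\Omega(3^{n/3})$. For general $q$, testing all sets of size $m+1$ takes at most $(\mathrm{e}q)^{m+1}$ queries, so exhaustive search is optimal up to a factor $2^{O(m)}q$. Without the extra element, these instances are solved by the algorithm of~\cite{bkyy}. With the graph in hand, they are solved by that of~\cite{lovasz}. The theorem also shows that, for fixed $\varepsilon<1/2$, finding a $(1-\varepsilon)$-approximate matching takes $\Omega(n^{\lceil1/\varepsilon\rceil-2})$ queries. Hence the exponent in a local search scheme such as that of Lee, Sviridenko, and Vondr\'ak~\cite{lsv} must grow with $1/\varepsilon$ even on graphic matroids.

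The next theorem shows that this hardness is due to the oracle alone. It needs no representability assumption.

\begin{theorem}\label{thm:one}
Given the rank oracle of an arbitrary matroid matching instance with one extra element, a maximum matching can be found by a constant number of unweighted matroid intersection computations, and hence in polynomial time.
\end{theorem}

Neither the number of extra elements nor the objective can be generalized.

\begin{theorem}\label{thm:two}
Each of the following problems requires $\Omega(2^n/\sqrt n)$ calls to the rank oracle, even if deleting the extra elements leaves the intersection of two uniform matroids:
\begin{enumerate}
\item[\rm(a)] maximum-weight matching with one extra element and weights in $\{1,2\}$;
\item[\rm(b)] maximum-cardinality matching with two extra elements.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:two} adapts the hidden-basis argument of~\cite{lovasz,jensenkorte}. That argument relies on exponentially many dependencies that can be switched on and off separately, which graphic matroids cannot provide. For Theorem~\ref{thm:main} we build a combination lock instead, and use the extra element to suppress all feedback on partly correct combinations.

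The same lock has a consequence for matroid intersection itself. In a \emph{round}, an algorithm asks a batch of queries simultaneously.

\begin{theorem}\label{thm:rounds}
Under the common independence oracle, with polynomially many queries per round, finding a maximum common independent set requires $\Omega(n/\log n)$ rounds. This holds even for a graphic matroid and a partition matroid with all-one upper bounds. Whenever one matroid is such a partition matroid, $O(n\log n)$ rounds suffice.
\end{theorem}

With separate oracles for the two matroids, Blikstad~\cite{blikstad} showed that $O(n^{7/8})$ rounds of independence queries suffice, and Chakrabarty, Chen, and Khanna~\cite{cck} proved a lower bound of $\tilde\Omega(n^{1/3})$. Thus the common independence oracle is polynomially weaker in terms of rounds, and the sequential search of~\cite{bkyy} is optimal in this respect up to logarithmic factors.

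Finally we turn to the second principle. For matroids with rank functions $r_1,\dots,r_k$, the intersection of their independent set polytopes is
\begin{equation}\label{eq:polytope}
P=\{\,x\in\RR^E_{\ge0}\mid x(X)\le\rmin(X)\ \ (X\subseteq E)\,\},\qquad \rmin(X)\coloneqq\min_i r_i(X).
\end{equation}
Given the individual rank oracles, one can optimize over $P$ in polynomial time~\cite{gls}. For $k=2$, the oracle for $\rmin$ is enough~\cite{oki}.

\begin{theorem}\label{thm:four}
For four partition matroids, estimating $\max\{\,x(E)\mid x\in P\,\}$ with additive error less than $n/1200$ requires $2^{\Omega(n)}$ calls to the minimum rank oracle.
\end{theorem}

The closest earlier result is the hardness for the minimum of a matroid and a $2$-polymatroid rank function~\cite{barasz}. Our proof hides a constraint on a random set, as in Svitkina and Fleischer~\cite{svitkina}, and covers it with the integrality gap of the other three matroids.

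We do not decide whether two arbitrary matroids can be intersected with polynomially many common independence queries, nor do we settle the minimum rank problem for three matroids.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:matching} constructs the lock and proves Theorems~\ref{thm:main} and~\ref{thm:rounds}. Section~\ref{sec:rank} proves Theorems~\ref{thm:one} and~\ref{thm:two}, and Section~\ref{sec:min} proves Theorem~\ref{thm:four}.

\section{Preliminaries}\label{sec:prelim}

We use standard matroid terminology~\cite{oxley,schrijver}. Restriction and contraction are written $\bM|X$ and $\bM/X$, and we abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$.

Let $E$ be a set of $n$ elements. For each $e\in E$ take two copies $e^1,e^2$, and for $X\subseteq E$ let $X^i\coloneqq\{\,e^i\mid e\in X\,\}$. An instance of \textbf{matroid matching} is a matroid $\bN$ on $E^1\cup E^2$. A set $X\subseteq E$ is a \textbf{matching} if $X^1\cup X^2$ is independent in $\bN$. The \textbf{matching oracle} answers whether a given $X\subseteq E$ is a matching. The \textbf{rank oracle} returns the rank in $\bN$ of any subset of $E^1\cup E^2$.

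The instance has \textbf{$c$ extra elements} if it comes with a set $E_0\subseteq E$ such that $|E\setminus E_0|=c$ and
\[
\bN|(E_0^1\cup E_0^2)=(\bN|E_0^1)\oplus(\bN|E_0^2).
\]
We then regard $\bN|E_0^i$ as a matroid $\bM_i$ on $E_0$, with rank function $r_i$. The matchings contained in $E_0$ are exactly the common independent sets of $\bM_1$ and $\bM_2$.

\begin{theorem}[Edmonds~\cite{edmonds}; see {\cite[Chapter~41]{schrijver}}]\label{thm:edmonds}
For two matroids on $E$ with rank functions $r_1,r_2$, the largest size of a common independent set is $\min\{\,r_1(Z)+r_2(E\setminus Z)\mid Z\subseteq E\,\}$. Given the two rank oracles, a largest common independent set and a minimizer $Z$ can be found in polynomial time.
\end{theorem}

Our query lower bounds use the following standard observation.

\begin{lemma}\label{lem:hide}
Let $\cO$ be a fixed oracle and $\cO'$ a random oracle with $\Pr[\cO'(X)\ne\cO(X)]\le p$ for every query $X$. For any randomized algorithm making at most $T$ queries, the probabilities that its output has a given property under $\cO$ and under $\cO'$ differ by at most $Tp$.
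\end{lemma}

\begin{proof}
Fix the random bits of the algorithm, and consider the at most $T$ queries it asks under $\cO$. With probability at least $1-Tp$, the oracle $\cO'$ agrees with $\cO$ on all of them. In that case the two runs are identical.
\end{proof}

\section{Matroid Matching under Matching Oracle}\label{sec:matching}

\subsection{A Combination Lock}

Let $E_0$ be the disjoint union of classes $E_1,\dots,E_m$ of size $q$, and let $E\coloneqq E_0+s$. A \textbf{partial transversal} is a subset of $E_0$ with at most one element in each class. It is a \textbf{transversal} if it meets every class.

Given $K\subseteq E_0$, which will be a transversal or the empty set, we define a graph on the vertices
\[
z,\quad u_0,u_1,\dots,u_m,\quad v_1,\dots,v_{m+1}.
\]
For $e\in E_i$ with $1\le i\le m$, the two copies of $e$ are the edges
\[
e^1\coloneqq u_{i-1}u_i,\qquad
e^2\coloneqq\begin{cases}v_iv_{i+1}&\text{if }e\in K,\\ v_iu_0&\text{if }e\notin K.\end{cases}
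\]
Let $s^1\coloneqq zu_0$, which is a pendant edge. We use two choices for the last edge. The graphic matroid obtained with $s^2\coloneqq v_1u_m$ is denoted by $\bN_K$, and the one obtained with $s^2\coloneqq v_1u_0$ by $\bN_K^\circ$.

The subgraphs formed by $E_0^1$ and $E_0^2$ share only the vertex $u_0$. Hence $\bN_K$ has one extra element $s$, the matroid $\bM_1$ is the partition matroid of partial transversals, and $\bM_2$ is graphic. In $\bN_K^\circ$, even $E^1$ and $E^2$ share only $u_0$. So $\bN_K^\circ$ is a matroid intersection instance on all of $E$, in which $\{s\}$ is one more partition class.

\begin{lemma}\label{lem:lock}
Let $X$ be a partial transversal. Then $X^1\cup X^2$ is a forest. Moreover, $X^2$ connects $v_1$ to $u_0$ if and only if there is an index $j\le m$ with $X\cap E_j\cap K=\emptyset$, and the smallest such $j\ge1$ satisfies $X\cap E_j\ne\emptyset$.
\end{lemma}

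\begin{proof}
For $e\in X\cap E_i$, orient $e^2$ away from $v_i$. Every vertex has out-degree at most one, and $u_0$ and $v_{m+1}$ have out-degree zero. There is no directed cycle, because an arc leaving $v_i$ enters $v_{i+1}$ or $u_0$. Therefore $X^2$ is a forest, and each component is oriented toward its unique sink. The set $X^1$ is part of a path that meets this forest at most in $u_0$, which proves the first statement.

The vertices $v_1$ and $u_0$ lie in the same component of $X^2$ exactly when the directed walk from $v_1$ ends at $u_0$. This walk moves from $v_i$ to $v_{i+1}$ as long as $X\cap E_i\cap K\ne\emptyset$. At the first index $j$ where this fails, it moves to $u_0$ if $X\cap E_j\neq\emptyset$ and stops otherwise. If there is no such index, it stops at $v_{m+1}$.
\end{proof}

\subsection{Exponential Lower Bound with One Extra Element}

In $\bN_K^\circ$, the oracle confirms every correct initial segment of $K$, so $K$ can be found class by class. Moving one end of $s^2$ from $u_0$ to $u_m$ removes this information.

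\begin{lemma}\label{lem:mask}
Let $K$ be a transversal or the empty set, and let $X\subseteq E_0$.
\begin{enumerate}
\item[\rm(a)] $X$ is a matching of $\bN_K$ if and only if $X$ is a partial transversal.
\item[\rm(b)] $X+s$ is a matching of $\bN_K$ if and only if $X$ is a partial transversal and either $|X|<m$ or $X=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is not a partial transversal, then $X^1$ contains two parallel edges. Otherwise $X^1\cup X^2$ is a forest by Lemma~\ref{lem:lock}, which gives~(a).

For a partial transversal $X$, the set $X+s$ fails to be a matching exactly when this forest connects $v_1$ to $u_m$. Any such path passes through $u_0$. So it exists if and only if $X^1$ connects $u_0$ to $u_m$ and $X^2$ connects $v_1$ to $u_0$. The first condition means $|X|=m$. When $|X|=m$, Lemma~\ref{lem:lock} shows that the second means $X\ne K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
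By Lemma~\ref{lem:mask}, a maximum matching of $\bN_\emptyset$ has size $m$. For a transversal $K$, the matchings of $\bN_K$ are those of $\bN_\emptyset$ together with the single set $K+s$, which has size $m+1$.

Choose $K$ uniformly among the $q^m$ transversals. A fixed query is answered differently for $\bN_K$ and $\bN_\emptyset$ with probability at most $q^{-m}$. A correct algorithm answers $m+1$ with probability at least $2/3$ for $\bN_K$ and at most $1/3$ for $\bN_\emptyset$. If it makes at most $T$ queries, Lemma~\ref{lem:hide} gives $Tq^{-m}\ge1/3$.
\end{proof}

\subsection{Adaptivity of Common Independence Oracle}

The upper bound in Theorem~\ref{thm:rounds} follows from two known results. Augmenting paths refer to the usual exchangeability graph of a common independent set $I$.

\begin{lemma}[Cunningham~\cite{cunningham}]\label{lem:cunningham}
If $|I|=k$ and a maximum common independent set has size $r>k$, then some augmenting path contains at most $k/(r-k)$ elements of $I$.
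\end{lemma}

\begin{lemma}[{\cite[Section~5.1]{bkyy}}]\label{lem:bfs}
Let $\bM_1$ be a partition matroid with all-one upper bounds. Given $I$ and $e\notin I$, the procedure \textsc{EmulatingBFS} performs an initialization and at most $|I|+1$ iterations. Each of these asks polynomially many common independence queries, all determined by the preceding steps. The procedure either finds a common independent set of size $|I|+1$ or reports failure. If an augmenting path starting at $e$ contains $\ell$ elements of $I$, then it succeeds within $\ell$ iterations.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
For the upper bound, run \textsc{EmulatingBFS} for all $e\notin I$ in parallel, and augment as soon as one run succeeds. Including the last, unsuccessful search, the number of rounds is at most
\[
\sum_{k=0}^{r-1}\Big(\frac{k}{r-k}+O(1)\Big)+O(n)=O(n\log n).
\]

For the lower bound, let $q=2$ and consider $\bN_K^\circ$ for a uniformly random transversal $K=\{k_1,\dots,k_m\}$, where $k_i\in E_i$. By Lemma~\ref{lem:lock}, $K+s$ is the unique maximum common independent set. Suppose that an algorithm uses $R$ rounds of at most $Q$ queries, and put $b\coloneqq\lceil\log_2(2mQ+2)\rceil$. We show that it succeeds with probability at most $1/2$ if $(R+1)b\le m$. We may fix its random bits, and we treat its output as a single query in round $R+1$.

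Call a query $X$ in round $t$ \emph{lucky} if $X-s$ is a partial transversal containing $k_1,\dots,k_{tb}$. The answer to any other query in round $t$ is determined by $k_1,\dots,k_{tb}$. Indeed, the answer does not depend on $K$ unless $s\in X$ and $X-s$ is a partial transversal. In that case let $j\le tb$ be the first index with $k_j\notin X$. By Lemma~\ref{lem:lock}, $X$ is a common independent set if and only if $X\cap E_j=\emptyset$.

Consider a simulated run in which lucky queries are answered ``Yes'' and all others are answered correctly. Its queries in round $t$ depend only on $k_1,\dots,k_{(t-1)b}$, so each is lucky with probability at most $2^{-b}$. Hence it asks a lucky query with probability at most $(RQ+1)2^{-b}\le1/2$. If it asks none, it coincides with the real run, and its output differs from $K+s$. Therefore $R>m/b-1$, which is $\Omega(n/\log n)$ for polynomial $Q$.
\end{proof}

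\section{Matroid Matching under Rank Oracle}\label{sec:rank}

\subsection{Algorithm for One Extra Element}

Let $E=E_0+s$ and $S\coloneqq\{s^1,s^2\}$. Let $\nu$ be the largest size of a common independent set of $\bM_1$ and $\bM_2$. A maximum matching has size $\nu$ or $\nu+1$. So we must decide whether $X+s$ is a matching for some maximum common independent set $X$.

By Theorem~\ref{thm:edmonds}, we can find a partition $E_0=Z_1\cup Z_2$ with $r_1(Z_1)+r_2(Z_2)=\nu$. For $i\in\{1,2\}$ write $\bar\imath\coloneqq3-i$, and define
\[
\cA_i\coloneqq\{\,Y\subseteq Z_i\mid Y\text{ is a basis of }\bM_i|Z_i\text{ and is independent in }\bM_{\bar\imath}/Z_{\bar\imath}\,\}.
\]
Let $\bN'\coloneqq\bN/(Z_1^1\cup Z_2^2)$, with rank function $\rho$. Exactly one copy of each element of $E_0$ remains, so we regard $\bN'$ as a matroid on $E_0\cup S$. Its restriction to $E_0$ is the direct sum of $\bM_2/Z_2$, on $Z_1$, and $\bM_1/Z_1$, on $Z_2$. For $X\subseteq E_0$, let
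\[
\lambda(X)\coloneqq\rho(X)+2-\rho(X\cup S)\in\{0,1,2\}
\]
be the nullity of $S$ in $\bN'/X$.

\begin{lemma}\label{lem:product}
The maximum common independent sets are exactly the sets $X=Y_1\cup Y_2$ with $Y_1\in\cA_1$ and $Y_2\in\cA_2$. For such a set, $X+s$ is a matching if and only if $\lambda(X)=0$.
\end{lemma}

\begin{proof}
A common independent set $X$ satisfies $|X\cap Z_i|\le r_i(Z_i)$ for both $i$. So $|X|=\nu$ holds exactly when each $X\cap Z_i$ is a basis of $\bM_i|Z_i$. For any set $X$ with this last property, independence in $\bM_{\bar\imath}$ is equivalent to independence of $X\cap Z_i$ in $\bM_{\bar\imath}/Z_{\bar\imath}$. This proves the first statement.

The set $Y_1^1\cup Y_2^2$ is a basis of the contracted set $Z_1^1\cup Z_2^2$. Hence $X+s$ is a matching if and only if $X\cup S$ is independent in $\bN'$. Since $X$ is independent in $\bN'$, this means $\lambda(X)=0$.
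\end{proof}

\begin{lemma}\label{lem:lambda}
The function $\lambda$ is nondecreasing, and $\lambda(X\cup U)=\lambda(X)$ whenever $X$ spans $U$ in $\bN'$. If $C\subseteq C'\subseteq Z_1$ and $D\subseteq D'\subseteq Z_2$, then
\begin{equation}\label{eq:super}
\lambda(C\cup D')+\lambda(C'\cup D)\le\lambda(C'\cup D')+\lambda(C\cup D).
\end{equation}
\end{lemma}

\begin{proof}
The rank of $S$ in $\bN'/X$ is nonincreasing in $X$ and depends only on the closure of $X$, which gives the first sentence. Since $\bN'|E_0$ is a direct sum,
\[
\rho(C\cup D')+\rho(C'\cup D)=\rho(C'\cup D')+\rho(C\cup D).
\]
Combining this with the submodular inequality for $C\cup D'\cup S$ and $C'\cup D\cup S$ yields~\eqref{eq:super}.
\end{proof}

When one half of the set is fixed, $\lambda$ can be minimized over the other half.

\begin{lemma}\label{lem:oneside}
Let $i\in\{1,2\}$, $D\subseteq Z_{\bar\imath}$, and $S'\subseteq S$. For $Y\subseteq Z_i$, the following are equivalent:
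\begin{enumerate}
\item[\rm(a)] $Y\in\cA_i$, and $S'$ is independent in $\bN'/(Y\cup D)$;
\item[\rm(b)] $S'$ is independent in $\bN'/D$, and $Y$ is a common independent set of size $r_i(Z_i)$ of the matroids $\bM_i|Z_i$ and $(\bN'/(D\cup S'))|Z_i$.
\end{enumerate}
Consequently, a set $Y\in\cA_i$ minimizing $\lambda(Y\cup D)$ can be found by at most four matroid intersection computations.
\end{lemma}

\begin{proof}
Under either condition, $Y$ is a basis of $\bM_i|Z_i$ and is independent in $\bN'$, so $Y\in\cA_i$. By the direct sum structure, $Y$ is then independent in $\bN'/D$. For such a set $Y$, both conditions say that $Y\cup S'$ is independent in $\bN'/D$.

Finally, $2-\lambda(Y\cup D)$ is the largest size of a set $S'\subseteq S$ that is independent in $\bN'/(Y\cup D)$. So it suffices to test~(b) for the four subsets $S'$ of $S$.
\end{proof}

Algorithm~\ref{alg:one} first chooses each half against the whole of the other side. It then reoptimizes each half against the other choice.

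\begin{algorithm2e}[ht]
\caption{\textsc{MatchingWithOneExtraElement}$[\bN,s]$}\label{alg:one}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{The rank oracle of a matroid matching instance $\bN$ with one extra element $s$.}
\Output{A maximum matching.}
\BlankLine
Find a partition $E_0=Z_1\cup Z_2$ minimizing $r_1(Z_1)+r_2(Z_2)$.

For $i=1,2$, find $A_i\in\cA_i$ minimizing $\lambda(A_i\cup Z_{\bar\imath})$.

For $i=1,2$, find $B_i\in\cA_i$ minimizing $\lambda(B_i\cup A_{\bar\imath})$.

If $\lambda(B_i\cup A_{\bar\imath})=0$ for some $i$, return $(B_i\cup A_{\bar\imath})+s$. Otherwise return $A_1\cup A_2$.
\end{algorithm2e}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:one} returns a maximum matching.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}, the output is a matching of size $\nu$ or $\nu+1$. Suppose that it is not maximum. Then there are $Y_1\in\cA_1$ and $Y_2\in\cA_2$ with $\lambda(Y_1\cup Y_2)=0$, while
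\begin{equation}\label{eq:fail}
\lambda(Y\cup A_{\bar\imath})\ge1\qquad\text{for all }i\in\{1,2\}\text{ and }Y\in\cA_i.
\end{equation}
By monotonicity and the choice of $A_i$, we have
\[
1\le\lambda(A_1\cup A_2)\le\lambda(A_i\cup Z_{\bar\imath})\le\lambda(Y_i\cup Z_{\bar\imath})\qquad(i=1,2).
\]
On the other hand, \eqref{eq:super} gives $\lambda(Y_1\cup Z_2)+\lambda(Z_1\cup Y_2)\le\lambda(E_0)+\lambda(Y_1\cup Y_2)\le2$. Therefore
\begin{equation}\label{eq:ones}
\lambda(A_1\cup Z_2)=\lambda(Z_1\cup A_2)=1.
\end{equation}
We next show that all members of $\cA_1$ fail in~\eqref{eq:fail} for a common reason.

\begin{claim}\label{cl:common}
There is a set $U\subseteq Z_1$ such that $\lambda(U\cup A_2)\ge1$ and every $Y\in\cA_1$ spans $U$ in $\bN'$.
\end{claim}

\begin{proof}
If $\lambda(A_2)\ge1$, take $U=\emptyset$. Otherwise $S$ is independent in $\bN'/A_2$, and the rank of a set $U\subseteq Z_1$ in $\bN'/(A_2\cup S)$ is
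\[
\rho(U\cup A_2\cup S)-\rho(A_2)-2=\rho(U)-\lambda(U\cup A_2).
\]
By~\eqref{eq:fail} and Lemma~\ref{lem:oneside}, the matroids $\bM_1|Z_1$ and $(\bN'/(A_2\cup S))|Z_1$ have no common independent set of size $r_1(Z_1)$. Theorem~\ref{thm:edmonds} gives a set $U\subseteq Z_1$ with
\[
\rho(U)-\lambda(U\cup A_2)+r_1(Z_1\setminus U)\le r_1(Z_1)-1.
\]
By~\eqref{eq:ones} we have $\lambda(U\cup A_2)\le1$. Hence, for every $Y\in\cA_1$,
\[
r_1(Z_1)=|Y\cap U|+|Y\setminus U|\le\rho(U)+r_1(Z_1\setminus U)\le r_1(Z_1)-1+\lambda(U\cup A_2)\le r_1(Z_1).
\]
Equality holds throughout. Thus $\lambda(U\cup A_2)=1$, and the independent set $Y\cap U$ has size $\rho(U)$, so it spans $U$.
\end{proof}

Apply~\eqref{eq:super} to $U\subseteq U\cup A_1$ and $Y_2\subseteq Z_2$:
\[
\lambda(U\cup Z_2)+\lambda(U\cup A_1\cup Y_2)\le\lambda(U\cup A_1\cup Z_2)+\lambda(U\cup Y_2).
\]
The two terms on the left are at least $1$, by Claim~\ref{cl:common} and~\eqref{eq:fail} respectively. The first term on the right equals $1$ by~\eqref{eq:ones}, since $A_1$ spans $U$. Hence $\lambda(U\cup Y_2)\ge1$. As $Y_1$ also spans $U$, we obtain $\lambda(Y_1\cup Y_2)=\lambda(U\cup Y_1\cup Y_2)\ge1$, a contradiction.
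\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Algorithm~\ref{alg:one} is correct by Lemma~\ref{lem:correct}. By Lemma~\ref{lem:oneside}, it performs at most $17$ matroid intersection computations. All matroids involved are minors of $\bN$, so their rank functions are available from the oracle.
\end{proof}

\subsection{Hardness with Weights or Two Extra Elements}

Let $|E_0|\ge2$ and $h\coloneqq\lfloor|E_0|/2\rfloor$. Let $\bL$ be the laminar matroid on $E_0^1\cup E_0^2\cup\{a,b\}$ whose independent sets $I$ are defined by
\[
|I\cap E_0^1|\le h+1,\qquad|I\cap E_0^2|\le h+1,\qquad|I|\le2h+2.
\]
For an $h$-element set $X\subseteq E_0$, let $H_X\coloneqq X^1\cup X^2\cup\{a,b\}$. This is a basis of $\bL$, and so is every set obtained from it by exchanging one element. Given a family $\cF$ of $h$-element subsets of $E_0$, let $\rho_\cF$ be obtained from the rank function of $\bL$ by subtracting $1$ at each $H_X$ with $X\in\cF$.

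\begin{lemma}\label{lem:tighten}
The function $\rho_\cF$ is the rank function of a matroid $\bL_\cF$. Deleting $a$ and $b$ from $\bL_\cF$ leaves the direct sum of two uniform matroids of rank $h+1$, on $E_0^1$ and on $E_0^2$.
\end{lemma}

\begin{proof}
Let $H=H_X$ with $X\in\cF$. Then $\rho_\cF(H-e)=\rho_\cF(H)=2h+1$ for $e\in H$, and $\rho_\cF(H+f)=2h+2$ for $f\notin H$. So adding an element to any set increases $\rho_\cF$ by $0$ or $1$, and $\rho_\cF(\emptyset)=0$. It remains to verify
\[
\rho_\cF(W+e)+\rho_\cF(W+f)\ge\rho_\cF(W+e+f)+\rho_\cF(W)
\]
for distinct $e,f\notin W$. If neither value on the left was lowered, this follows from the same inequality for $\bL$. Otherwise we may assume $W+e=H$. Then $W+f$ is a basis of $\bL$. Its value was not lowered, because $|H_X\triangle H_{X'}|\ge4$ for $X\ne X'$. So both sides equal $4h+3$.

The last statement holds because every $H_X$ contains $a$, and the constraint $|I|\le2h+2$ is redundant on $E_0^1\cup E_0^2$.
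\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For~(a), let $\bN\coloneqq\bL_\cF$ with $(s^1,s^2)\coloneqq(a,b)$. Give weight $2$ to $s$ and weight $1$ to the elements of $E_0$. The matchings are the sets $X\subseteq E_0$ with $|X|\le h+1$, and the sets $X+s$ with $|X|\le h$ and $X\notin\cF$.

For~(b), add two coloops $a',b'$ to $\bL_\cF$, and take extra elements $s,t$ with $(s^1,s^2)\coloneqq(a,a')$ and $(t^1,t^2)\coloneqq(b,b')$. A matching containing at most one of $s,t$ has size at most $h+1$. A set $X+s+t$ with $X\subseteq E_0$ is a matching if and only if $|X|\le h$ and $X\notin\cF$.

In both cases, the optimum is $h+1$ if $\cF$ consists of all $h$-element sets, and $h+2$ otherwise. Compare the full family with the family that misses one uniformly random set $X$. The two rank oracles differ only on sets that equal $H_X$ after removing $a'$ and $b'$. By Lemma~\ref{lem:hide}, at least $\frac13\binom{|E_0|}{h}=\Omega(2^n/\sqrt n)$ queries are needed.
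\end{proof}

\section{Four Matroids under Minimum Rank Oracle}\label{sec:min}

Let $n=3m\ge129$, and partition $E$ into $m$ triples with their elements numbered $1,2,3$. For $i=1,2,3$, let $\bM_i$ be the partition matroid with all-one upper bounds that splits each triple into two classes: its $i$th element, and the other two. Let $P_0$ be the intersection of the three independent set polytopes, and let $g\coloneqq\min\{r_1,r_2,r_3\}$.

\begin{lemma}\label{lem:gap}
The following statements hold.
\begin{enumerate}
\item[\rm(a)] $g(X)\le|X|/2+2n/9$ for every $X\subseteq E$.
\item[\rm(b)] $\max\{\,x(E)\mid x\in P_0\,\}=n/2$.
\item[\rm(c)] If $x\in P_0$ and $x(E)=n/2-\gamma$, then $x(A)\ge|A|/2-3\gamma$ for every $A\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triple containing $j=0,1,2,3$ elements of $X$ contributes $0,1,5/3,2$, respectively, to the average of $r_1(X)$, $r_2(X)$, and $r_3(X)$. Each value is at most $j/2+2/3$. Summing over the $n/3$ triples gives~(a).

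The polytope $P_0$ consists of the nonnegative vectors in which any two coordinates of a triple sum to at most $1$. Hence $d_T\coloneqq3/2-x(T)\ge0$ for every $x\in P_0$ and every triple $T$. The all-$1/2$ vector attains equality, which proves~(b). For $e\in T$ we have $x(e)=x(T)-x(T-e)\ge1/2-d_T$. Since $\sum_Td_T=\gamma$, summing over $e\in A$ gives~(c).
\end{proof}

The constant $2/9$ in~(a) is smaller than $1/4$. This leaves room for a fourth matroid that cuts off the all-$1/2$ vector but almost never changes the minimum rank.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
In the reference instance, $\bM_4$ is the free matroid. Then $\rmin=g$ and $P=P_0$, so the optimum is $n/2$.

In the random instance, let $A$ contain each element independently with probability $1/2$, and put $c\coloneqq\lfloor0.24n\rfloor$. Let $\bM_4$ be the partition matroid whose independent sets $I$ are defined by $|I\cap A|\le c$. Its rank function is
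\[
r_4(X)=\min\{\,|X|,\ c+|X\setminus A|\,\}.
\]
Set $p\coloneqq\exp(-n/5000)$. For a fixed set $X$, Hoeffding's inequality shows that $|X\setminus A|\ge|X|/2-0.01n$ with probability at least $1-p$. In that case, using $n\ge129$ and Lemma~\ref{lem:gap}(a),
\[
c+|X\setminus A|\ge|X|/2+0.23n-1\ge|X|/2+2n/9\ge g(X).
\]
Since also $|X|\ge g(X)$, we get $\rmin(X)=g(X)$. So the two oracles differ at $X$ with probability at most $p$.

Again by Hoeffding's inequality, $|A|\ge0.49n$ with probability at least $1-p$. Suppose this holds, and let $x\in P$ have $x(E)=n/2-\gamma$. Lemma~\ref{lem:gap}(c) gives
\[
0.245n-3\gamma\le x(A)\le0.24n,
\]
so $\gamma\ge n/600$. Thus the optimum of the random instance is at most $n/2-n/600$.

An algorithm with the required accuracy outputs a number greater than $n/2-n/1200$ with probability at least $2/3$ in the reference instance. In the random instance it does so with probability at most $1/3+p$. By Lemma~\ref{lem:hide}, its number $T$ of queries satisfies $(T+1)p\ge1/3$.
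\end{proof}

\section{Concluding Remarks}

Hard instances of matroid matching lie very close to matroid intersection. Under the rank oracle they first appear with two extra elements, or with one in the weighted case (Theorems~\ref{thm:one} and~\ref{thm:two}). Under the matching oracle, one extra element suffices even for graphic matroids (Theorem~\ref{thm:main}). So a polynomial algorithm for the common independence oracle cannot be a special case of a polynomial matching-oracle algorithm for linear matroid matching. By Theorem~\ref{thm:rounds}, it must also use an almost linear number of rounds.

Algorithm~\ref{alg:one} accesses the two copies of an element separately. The natural extension of the rank sum oracle does not allow this.

\begin{question}
Does Theorem~\ref{thm:one} remain true for arbitrary matroids if the oracle returns only the ranks of the sets $X^1\cup X^2$ with $X\subseteq E$?
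\end{question}

The proof of Theorem~\ref{thm:four} hides the fourth matroid behind a fractional vertex formed by the other three. The intersection of two matroid polytopes has no fractional vertex, which leaves one case undecided.

\begin{question}
Can one optimize over the polytope~\eqref{eq:polytope} for three matroids with polynomially many calls to the minimum rank oracle?
\end{question}

\end{document}
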